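\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\DR}{\mathcal{C}_{DR}}
\newcommand{\Dol}{\mathcal{C}_{Dol}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[The non-abelian Hodge correspondence in higher rank]{The non-abelian Hodge correspondence in higher rank on non-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

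\begin{abstract}
On a compact K\"ahler manifold, semi-stable Higgs bundles with vanishing discriminant correspond to projectively flat bundles. Pan, Zhang and Zhang carried this over to a class of astheno-K\"ahler manifolds, for poly-stable bundles and for semi-stable bundles of rank two. In this paper, we settle the case of arbitrary rank. We give a necessary and sufficient condition for the correspondence to hold in all ranks on any compact astheno-K\"ahler manifold, and more generally on any manifold with a $\partial\db$-closed Hodge-Riemann form. It consists of the equality $b_1=2h^{0,1}$ and a condition that compares a single class in $H^2(X,\C)$ with cup products of classes of degree one. Under the hypotheses of Pan, Zhang and Zhang both outcomes occur on non-K\"ahler manifolds of each dimension $n\geq3$, and the correspondence can already fail in rank three.
\end{abstract}

\maketitle

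\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n\geq2$. A Higgs bundle over $X$ is a holomorphic bundle $(E,\db_E)$ with a holomorphic $\End E$-valued $1$-form $\theta$ such that $\theta\wedge\theta=0$. When $X$ is K\"ahler, the theorems of Hitchin \cite{Hi}, Simpson \cite{S1}, Donaldson \cite{Do2} and Corlette \cite{Co} match poly-stable Higgs bundles with vanishing Chern numbers and semi-simple flat bundles. Simpson \cite{S2} extended the correspondence to semi-stable Higgs bundles and arbitrary flat bundles on projective manifolds. See \cite{NZ1,De} for K\"ahler manifolds and \cite{BD} for Fujiki's class $\mathcal C$.

On a general complex manifold there is no such correspondence \cite{Bi}. Even on a $\partial\db$-threefold, a numerically flat bundle of rank two may have no holomorphic connection \cite{HZ}. For semi-simple objects, positive results were obtained by L\"ubke \cite{Lu} on surfaces and by Chen and Wentworth \cite{CW} for balanced metrics of Hodge-Riemann type. The work closest to ours is that of Pan, Zhang and Zhang \cite{PZZ}, who consider Hermitian metrics $\omega$ with
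\begin{equation}\label{pzz}
\partial\db\omega^{n-1}=\partial\db\omega^{n-2}=0,\qquad
\int_X\partial\eta\wedge\omega^{n-1}=0\ \text{ for all } [\eta]\in H^{0,1}(X).
\end{equation}
They prove the correspondence with projectively flat bundles for poly-stable Higgs bundles of any rank, and for semi-stable ones of rank two \cite[Theorems 1.3 and 1.5]{PZZ}. In higher rank their construction meets an integrability condition which they verify only for K\"ahler metrics \cite[Remark 9.1]{PZZ}. Our purpose is to determine exactly when the correspondence holds in all ranks. We work under a weaker hypothesis, modelled on \cite{CW,PRT}.

\begin{definition}
A \emph{Hodge-Riemann pair} $(\omega,\Omega)$ consists of a Gauduchon metric $\omega$ and a real $(n-2,n-2)$-form $\Omega$ with $\partial\db\Omega=0$ such that, at every point,
\begin{equation}\label{HR}
\begin{aligned}
\xi\wedge\bar\xi\wedge\Omega&>0&&\text{for all nonzero $\xi$ of type $(2,0)$},\\
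\xi\wedge\bar\xi\wedge\Omega&<0&&\text{for all nonzero $\xi$ of type $(1,1)$ with $\Lambda_\omega\xi=0$}.
\end{aligned}
\end{equation}
\end{definition}

Every astheno-K\"ahler metric $\omega_0$, i.e. every metric with $\partial\db\omega_0^{n-2}=0$, gives such a pair: take $\Omega=\omega_0^{n-2}$ and let $\omega$ be a Gauduchon metric conformal to $\omega_0$. The metrics of \cite{CW} give further examples. \emph{From now on we fix a Hodge-Riemann pair on $X$ and a closed real $(1,1)$-form $\alpha$.}

Let $\DR(\alpha)$ be the category of bundles with a connection $D$ such that $\ii D^2=\alpha\otimes\Id$. Let $\Dol(\alpha)$ be the category of $\omega$-semi-stable Higgs bundles $E$, of any rank $r$, whose Bott-Chern classes satisfy
\[
2\pi c_1(E)=r[\alpha],\qquad \Delta(E)\cdot\Omega:=\int_X\Big(c_2(E)-\frac{r-1}{2r}c_1(E)^2\Big)\wedge\Omega=0 .
\]
For a Higgs bundle $V$ with a metric $H$, put $D''=\db_V+\theta$, $D'=\partial_H+\theta^{*}$ and $D=D'+D''$. We call $V$ \emph{$\alpha$-harmonic} if $\ii D^2=\alpha\otimes\Id$. Our first result extends \cite[Theorem 1.4]{PZZ}, where one metric has to be both Gauduchon and astheno-K\"ahler. Earlier versions are in \cite{S2,DPS,NZ1,BP,LNZ}.

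\begin{theorem}\label{thm:filt}
A Higgs bundle belongs to $\Dol(\alpha)$ if and only if it has a filtration by Higgs subbundles whose quotients are $\alpha$-harmonic.
\end{theorem}

To compare the two categories we use Simpson's model \cite[\S3]{S2}, in the explicit form of \cite{De,PZZ}. Let $\mathcal M(\alpha)$ be the category of pairs $(V,\eta)$, where $V=V_1\oplus\dots\oplus V_l$ is a sum of $\alpha$-harmonic bundles and $\eta$ is a strictly upper triangular $\End V$-valued $1$-form with
\[
D'\eta=0,\qquad D''\eta+\eta\wedge\eta=0 .
\]
Morphisms are bundle maps which commute with $D'$, $D''$ and $\eta$. There are functors
\[
P_{Dol}(V,\eta)=(V,D''+\eta)\in\Dol(\alpha),\qquad P_{DR}(V,\eta)=(V,D+\eta)\in\DR(\alpha).
\]

\begin{theorem}\label{thm:low}
The functors $P_{Dol}$ and $P_{DR}$ are fully faithful and commute with tensor products and duals. Suppose that $\DR(\alpha)\neq0$.
\begin{enumerate}
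\item The pairs with $l=1$ yield exactly the poly-stable objects of $\Dol(\alpha)$. They yield exactly the semi-simple objects of $\DR(\alpha)$ if and only if $b_1(X)$ is even.
\item The pairs with $l\leq2$ yield all extensions of two poly-stable objects and all extensions of two semi-simple objects if and only if $b_1(X)=2h^{0,1}(X)$. This equality is equivalent to the integral condition in \eqref{pzz}.
\end{enumerate}
\end{theorem}

This contains Theorems 1.3 and 1.5 of \cite{PZZ}, whose maps are the ones given by $l\leq2$. So the problem in higher rank is the existence of the following object.

\begin{definition}
A \emph{non-abelian Hodge correspondence} is a $\C$-linear equivalence $\Phi:\Dol(\alpha)\to\DR(\alpha)$ such that $\Phi\circ P_{Dol}$ and $P_{DR}$ are naturally isomorphic on the full subcategory of pairs with $l\leq2$.
\end{definition}

The answer involves three subspaces of $H^2(X,\C)$. Let $\Sigma$ consist of the classes of $\partial$-exact holomorphic $2$-forms. We shall see that $\dim\Sigma\leq1$. Let $W_2$ be the set of cup products
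\[
a\cup b,\qquad a\in H^1(X,L^*),\quad b\in H^1(X,L),
\]
where $L$ runs over the semi-simple local systems. Define $W_3$ in the same way, with $L$ running over the extensions of one semi-simple local system by another. Taking direct sums shows that $W_2\subset W_3$ are linear subspaces. They depend only on the topology of $X$. Here is our main result.

\begin{theorem}\label{thm:main}
Suppose that $\DR(\alpha)\neq0$. A non-abelian Hodge correspondence exists if and only if
\begin{equation}\label{crit}
b_1(X)=2h^{0,1}(X)\qquad\text{and}\qquad \Sigma\cap W_3\cap(\overline\Sigma+W_2)=0 .
\end{equation}
In this case $P_{Dol}$ and $P_{DR}$ are equivalences. In particular, the correspondence can be chosen to preserve the underlying smooth bundle, tensor products and duals.
\end{theorem}

\begin{remark}
Condition \eqref{crit} does not involve $\omega$, $\Omega$ or $\alpha$. When $b_1=2h^{0,1}$, it holds if $\Sigma\cap W_3=0$ and fails if $\Sigma\cap W_2\neq0$. We do not know whether the remaining case, in which $\Sigma$ lies in $W_3$ but not in $W_2$, ever occurs. The theorem covers it in any event.
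\end{remark}

\begin{corollary}\label{cor:main}
The correspondence holds in all ranks in each of the following cases:
\begin{enumerate}
\item $\omega$ is balanced, or $X$ satisfies the $\partial\db$-lemma;
\item $b_1=2h^{0,1}$, and either $h^{2,0}=0$ or some class in $\Sigma$ is nonzero on $\pi_2(X)$.
\end{enumerate}
\end{corollary}

The balanced case extends \cite[Theorem 5.1]{CW} from semi-simple to arbitrary flat bundles. Finally, the restriction on the rank in \cite[Theorem 1.5]{PZZ} cannot be removed, even if we ask for no compatibility at all.

\begin{theorem}\label{thm:ex}
For every $n\geq3$ there are non-K\"ahler $n$-folds $X_1$ and $X_2$, with metrics satisfying \eqref{pzz} and with $\Sigma\neq0$, such that:
\begin{enumerate}
\item on $X_1$ the correspondence holds in all ranks;
\item on $X_2$ the categories $\Dol(0)$ and $\DR(0)$ are not equivalent. They are distinguished by the iterated extensions of rank three of the trivial line bundle.
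\end{enumerate}
\end{theorem}

The starting point is that, in low degree, the $D'D''$-lemma can fail only on account of one scalar $(0,1)$-form $\beta$, whatever the coefficients (Proposition \ref{prop:dec}). For trivial coefficients on an astheno-K\"ahler manifold this is a theorem of Chiose and R\u asdeaconu \cite{CR}. The main work is to decide when $\beta$ enters an iterated extension. We show that this is governed by double and triple products, however long the extension is (Lemma \ref{lem:key}).

Section 2 contains the Hodge theory that we need. Sections 3 and 4 prove Theorems \ref{thm:filt} and \ref{thm:low}. Section 5 studies products of $1$-forms, and Sections 6 and 7 prove Theorems \ref{thm:main} and \ref{thm:ex}.

\section{Preliminaries}

We write $\Lambda=\Lambda_\omega$, we write $A^k(U)$ for the smooth $U$-valued $k$-forms, and we often omit wedge signs. A $0$-harmonic bundle is called \emph{flat harmonic}. If $V_1$ and $V_2$ are $\alpha$-harmonic, then $\Hom(V_2,V_1)$ is flat harmonic.

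Let $U$ be flat harmonic. Then $(D')^2=(D'')^2=D'D''+D''D'=0$. Under the pairing of $U$ with $U^*$, the operators $D'$ and $D''$ obey the Leibniz rule with $\partial$ and $\db$ respectively. Put
\[
\cH^k(U)=\{u\in A^k(U)\ |\ D'u=D''u=0\},
\]
and call the elements of $\cH^0(U)$ \emph{parallel}. For $u$ of type $(p,q)$ let $\bar u=H(\cdot,u)$, a $U^*$-valued $(q,p)$-form, and $u^\dagger=(-1)^p\bar u$. The Higgs field of $U^*$ is minus the transpose of $\theta$, so
\begin{equation}\label{dag}
(D''u)^\dagger=D'u^\dagger,\qquad (D'u)^\dagger=-D''u^\dagger .
\end{equation}
In particular $\cH^0(U^*)$ is dual to $\cH^0(U)$.

\begin{lemma}\label{lem:0}
The operator $\square=\ii\Lambda D'D''$ on $A^0(U)$ has kernel $\cH^0(U)$, and $A^0(U)=\square A^0(U)\oplus\cH^0(U)$.
\end{lemma}

\begin{proof}
By \eqref{dag},
\[
\ii\Lambda\partial\db|s|^2=|D's|^2+|D''s|^2+2\,\mathrm{Re}\langle\square s,s\rangle .
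\]
Since $\omega$ is Gauduchon, integration gives the kernel. For $c\in\cH^0(U^*)$ we have $\int_Xc(\square s)\,\omega^n=\int_X\ii\Lambda\partial\db(cs)\,\omega^n=0$, so the image meets $\cH^0(U)$ trivially. The operator $\square$ has the symbol of the scalar Laplacian, hence index zero.
\end{proof}

Thus a section killed by $D$ or by $D''$ is parallel. The adjoint of a parallel map is parallel. Taking eigenbundles of self-adjoint parallel endomorphisms, we see that every $\alpha$-harmonic bundle is a sum of \emph{simple} ones, i.e. of bundles $S$ with $\cH^0(\End S)=\C$. A nonzero parallel map $f$ out of a simple bundle is injective on every fibre, because $f^*f$ is a constant.

\begin{lemma}\label{lem:1}
If $u\in A^1(U)$ satisfies $D'D''u=0$ and $\Lambda D'u=\Lambda D''u=0$, then $u\in\cH^1(U)$.
\end{lemma}

\begin{proof}
By \eqref{dag} we also have $D'D''u^\dagger=0$, and
\[
\partial\db(uu^\dagger)=D'u\,(D'u)^\dagger+D''u\,(D''u)^\dagger .
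\]
For a $2$-form $w$, the $(2,2)$-part of $ww^\dagger$ is $w^{2,0}\overline{w^{2,0}}-w^{1,1}\overline{w^{1,1}}+w^{0,2}\overline{w^{0,2}}$. By \eqref{HR}, $ww^\dagger\wedge\Omega>0$ wherever $w\neq0$ and $\Lambda w=0$. Now integrate against $\Omega$.
\end{proof}

Suppose that some $\partial\db$-closed $(0,1)$-form $\beta$ has $\int_X\partial\beta\wedge\omega^{n-1}\neq0$. We fix one, and by Lemma \ref{lem:0} we normalize it so that $\ii\Lambda\partial\beta=1$. If there is no such form, we put $\beta=0$. Set
\[
\tau=\partial\beta,\qquad\sigma=\partial\bar\beta,\qquad\text{so that}\qquad \db\beta=\bar\sigma,\qquad\db\bar\beta=\bar\tau .
\]
The forms $\tau$ and $\sigma$ are closed, of types $(1,1)$ and $(2,0)$.

\begin{prop}\label{prop:dec}
Every $u\in A^1(U)$ with $D'D''u=0$ can be written as
\begin{equation}\label{dec}
u=h+D's+D''t+a\beta+b\bar\beta,\qquad h\in\cH^1(U),\quad a,b\in\cH^0(U),
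\end{equation}
where $a=b=0$ if $\beta=0$. The pair $(a,b)$ is uniquely determined by $u$, and
\begin{equation}\label{dec2}
D'u=D'D''t+a\tau+b\sigma,\qquad D''u=-D'D''s+a\bar\sigma+b\bar\tau .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:0} we can write $\ii\Lambda D'u=\square t+a$ and $\ii\Lambda D''u=-\square s-b$ with $a$ and $b$ parallel. For $c\in\cH^0(U^*)$, the forms $(cu)^{0,1}$ and $\overline{(cu)^{1,0}}$ are $\partial\db$-closed. If $\beta=0$, it follows that $c(a)=c(b)=0$, so $a=b=0$. In either case Lemma \ref{lem:1} applies to $h=u-D's-D''t-a\beta-b\bar\beta$. Formula \eqref{dec2} follows from \eqref{dec}, and applying $\Lambda$ to it gives the uniqueness.
\end{proof}

We call $(a,b)$ the \emph{defect} of $u$. It commutes with parallel maps. Applying \eqref{dec2} to scalar $(1,0)$-forms shows that $\Sigma=\C[\sigma]$.

\begin{corollary}\label{cor:H1}
The space $\cH^1(U)$ injects into the first cohomology groups $H^1_{DR}(U)$ of $D$ and $H^1_{Dol}(U)$ of $D''$.
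\begin{enumerate}
\item $b_1$ is even if and only if $\cH^1(\C)=H^1(X,\C)$. Then $\cH^1(U)=H^1_{DR}(U)$ for every $U$.
\item $b_1=2h^{0,1}$ if and only if $\beta=0$ or $\sigma\neq0$, and also if and only if the integral condition in \eqref{pzz} holds. Then $\cH^1(U)=H^1_{Dol}(U)$ for every $U$, and every $D'$-closed $1$-form lies in $\cH^1(U)+D'A^0(U)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $Ds$ or $D''s$ lies in $\cH^1(U)$, then $\square s=0$. This proves injectivity. Applying $\Lambda$ to \eqref{dec2} and using Lemma \ref{lem:0}, we find:
\[
\begin{aligned}
Du=0\ &\Longrightarrow\ u=h+Dt+a(\beta+\bar\beta),&& a\,d(\beta+\bar\beta)=0;\\
D''u=0\ &\Longrightarrow\ u=h+D''t+a\beta,&& a\bar\sigma=0;\\
D'u=0\ &\Longrightarrow\ u=h+D's+b\bar\beta,&& b\sigma=0 .
\end{aligned}
\]
Let $q$ be the dimension of the space of closed $(0,1)$-forms, so that $\dim\cH^1(\C)=2q$. Then $b_1=2q+1$ if $\beta\neq0$ and $d(\beta+\bar\beta)=0$, which forces $\sigma=0$, and $b_1=2q$ otherwise. Likewise $h^{0,1}=q+1$ if $\beta\neq0$ and $\sigma=0$, and $h^{0,1}=q$ otherwise. The case $h^{0,1}=q+1$ is also the only one in which a $\db$-closed $(0,1)$-form can have $a\neq0$. All the assertions follow.
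\end{proof}

For $(E,D)\in\DR(\alpha)$ and a metric $H$, write $D=\partial_H+\db_H+\psi$ with $\partial_H+\db_H$ unitary and $\psi$ self-adjoint. Put $\theta=\psi^{1,0}$ and $G_H=(\db_H+\theta)^2$. We use \cite[Theorem 1.1]{PZZ}: \emph{on any compact Hermitian manifold, a simple object of $\DR(\alpha)$ has a metric such that the trace-free part of $\Lambda G_H$ vanishes.} The next argument is the Siu-Sampson argument, as in \cite{JY} and \cite[Lemma 2.1]{PZZ}.

\begin{lemma}\label{lem:harm}
Suppose that $\DR(\alpha)\neq0$. All simple objects of $\DR(\alpha)$ have $\alpha$-harmonic metrics if and only if $b_1$ is even.
\end{lemma}

\begin{proof}
The real $1$-form $\tr\psi$ is closed, and $\tr G_H=\db\tr\theta$. A conformal change of $H$ preserves the trace-free part of $G_H$ and changes $\tr\psi$ by an arbitrary real exact form. If $b_1$ is even, we may therefore assume that $\tr\psi\in\cH^1(\C)$ and $\Lambda\db_H\theta=\Lambda G_H=0$. The curvature equation gives
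\[
\partial_H\theta=0,\qquad \db_H^2=-(\theta^*)^2,\qquad \partial_H\db_H+\db_H\partial_H=-[\theta,\theta^*]-\ii\alpha\otimes\Id,
\]
and hence
\[
\partial\db\tr(\theta\theta^*)=\tr\big(\db_H\theta\,(\db_H\theta)^*\big)-2\tr\big(\theta^2(\theta^2)^*\big).
\]
Integrating against $\Omega$ and using \eqref{HR}, we get $\db_H\theta=0$ and $\theta^2=0$. So $G_H=0$.

Conversely, let $(E,D)$ be simple and let $\nu$ be a real closed $1$-form. If $D$ and $D+\nu$ both have harmonic metrics, then both forms $\tr\psi$ lie in $\cH^1(\C)$. Their difference is cohomologous to $\mathrm{rank}(E)\,\nu$. If this holds for all $\nu$, then $b_1$ is even by Corollary \ref{cor:H1}.
\end{proof}

\section{Proof of Theorem \ref{thm:filt}}

We replace the heat flow of \cite{PZZ} by a compactness argument. We use two theorems of Uhlenbeck \cite{U}, for unitary connections and $p>2n$; see also \cite{We}. First, if $\|F\|_{L^p}$ is small enough on a unit ball, there is a gauge $d+a$ with $d^*a=0$ and $\|a\|_{L^p_1}\leq C\|F\|_{L^p}$. Second, a sequence of connections over $X$ with $\|F\|_{L^p}$ bounded has a subsequence which converges weakly in $L^p_1$ after gauge transformations. We also note that the operator
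\begin{equation}\label{ell}
a\longmapsto\big(d^*a,\ \Lambda da,\ (da)^{2,0},\ (da)^{0,2}\big)
\end{equation}
has injective symbol. The following lemma is a variant of an estimate of Uhlenbeck (cf. \cite[\S5]{UY}). We include a proof since $\omega$ is not K\"ahler.

\begin{lemma}\label{lem:Lp}
Let $A_j$ be unitary connections on a fixed Hermitian bundle, with curvatures $F_j$ of type $(1,1)$. Assume that $|\Lambda F_j|\leq C$ and $|F_j|\leq C+f_j$, where $\|f_j\|_{L^2}\to0$. Then $F_j$ is bounded in $L^p$ for every $p>2n$.
\end{lemma}

\begin{proof}
Take holomorphic coordinates $z$ centred at a point $x$, in which $\omega$ agrees at $x$ with $\omega_0=\frac{\ii}{2}\partial\db|z|^2$. This can be done with bounds uniform in $x$. Write $F=F_j$, let $\Lambda_0$ be the contraction with $\omega_0$, and put $e(r)=r^{4-2n}\int_{B_r}|F|^2$, using Euclidean norms. The form $\Theta=\tr(F\wedge F)$ is closed, so Stokes' theorem gives the Lelong-Jensen formula
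\[
R^{4-2n}\!\int_{B_R}\!\Theta\wedge\omega_0^{n-2}-r^{4-2n}\!\int_{B_r}\!\Theta\wedge\omega_0^{n-2}
=\int_{B_R\setminus B_r}\!\Theta\wedge\Big(\tfrac{\ii}{2}\partial\db\log|z|^2\Big)^{n-2}.
\]
Write $\ii F=\frac{\ii}{2}\sum f_{k\bar l}\,dz_k\wedge d\bar z_l$ and $m=\sum f_{k\bar k}=\ii\Lambda_0F$. Up to a positive constant, $\Theta\wedge\omega_0^{n-2}$ is $\sum|f_{k\bar l}|^2-|m|^2$. At a point of the $z_1$-axis, the integrand on the right is a positive constant times
\[
|z|^{4-2n}\Big(\sum_l|f_{1\bar l}|^2-\tr(f_{1\bar1}m)\Big)\geq-\tfrac14|z|^{4-2n}|m|^2 .
\]
By unitary invariance this lower bound holds everywhere. Since $|m|\leq C(1+|z||F|)$, a dyadic decomposition gives, for $r\leq R$,
\[
e(r)\leq e(R)+C\int_{B_R}|z|^{4-2n}|m|^2\leq e(R)+CR^4+CR^2\sup_{\rho\leq R}e(\rho).
\]
For small $R$ we conclude that $e(r)\leq 2e(R)+CR^4$. By hypothesis, $e(R)\leq CR^4+o(1)$ as $j\to\infty$ with $R$ fixed. Letting $j\to\infty$ and then $R\to0$, we obtain
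\begin{equation}\label{morrey}
r_j^{4-2n}\int_{B_{r_j}(x_j)}|F_j|^2\to0\quad\text{for all points $x_j$ and all radii $r_j\to0$}.
\end{equation}

Suppose that $\|F_j\|_{L^p}\to\infty$ along a subsequence, and fix a small $\kappa>0$. There are radii $r_j\to0$ such that $\max_x r_j^{2p-2n}\int_{B_{r_j}(x)}|F_j|^p=\kappa$. Let $x_j$ be a maximum point, and rescale the metric by $r_j^{-2}$. On every unit ball we now have a Coulomb gauge with $a$ bounded in $L^p_1$, hence in $L^\infty$. Since $da=F_j-a\wedge a$, the expression \eqref{ell} is bounded in $L^\infty$. Interior estimates bound $a$ in $L^{2p}_1$ on the ball of half the radius. So $F_j$ is bounded in $L^{2p}(B_1(x_j))$. By \eqref{morrey} it tends to zero in $L^2(B_1(x_j))$, and hence in $L^p(B_1(x_j))$. This contradicts the choice of $x_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filt}]
Let $E$ be a Higgs bundle with a metric $H$. Let $F_H$ be the Chern curvature and $F=D^2$, and let $F^\perp$ be the trace-free part of $F$. The form $\tr\theta$ is closed by Lemma \ref{lem:1}, so $\tr F=\tr F_H$. The $(2,2)$-part of $\tr F^2-\tr F_H^2$ is $-2\partial\db\tr(\theta\theta^*)$. Moreover $F^{1,1}$ is skew-adjoint and $F^{0,2}=(F^{2,0})^*$. Hence \eqref{HR} gives
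\begin{equation}\label{CWeil}
8\pi^2\Delta(E)\cdot\Omega=\int_X\tr(F^\perp\wedge F^\perp)\wedge\Omega\geq c\|F^\perp\|^2_{L^2}-C\|\Lambda F^\perp\|_{L^2}^2 ,
\end{equation}
with $c,C>0$ independent of $H$.

An $\alpha$-harmonic metric is conformal to a Hermitian-Einstein metric, so $\alpha$-harmonic bundles are poly-stable \cite{LT}. By \eqref{CWeil} they belong to $\Dol(\alpha)$. Among bundles with $2\pi c_1=\mathrm{rank}\cdot[\alpha]$ the slope is constant, and $\Delta\cdot\Omega$ is additive in exact sequences. Therefore $\Dol(\alpha)$ is closed under extensions and under quotients by $\alpha$-harmonic Higgs subbundles. By induction on the rank, it remains to find a nonzero $\alpha$-harmonic subbundle in each nonzero $E\in\Dol(\alpha)$.

Nie and Zhang \cite{NZ2} proved that \emph{a semi-stable Higgs bundle on a compact Gauduchon manifold has metrics $H_j$ whose connections $D_j$ satisfy $\sup_X|\ii\Lambda D_j^2-\lambda\Id|\to0$ for a constant $\lambda$.} After conformal changes, which do not affect the trace-free part, we may assume that $\ii\tr F_{H_j}=r\alpha$. Then $\Lambda D_j^2$ is uniformly bounded, and \eqref{CWeil} gives
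\begin{equation}\label{L2}
\|\ii D_j^2-\alpha\otimes\Id\|_{L^2}\to0 .
\end{equation}
As in \cite[\S5]{PZZ}, the Bochner formula for the holomorphic section $\theta$ and \cite[Lemma 2.7]{S2} give, with norms and adjoints taken for $H_j$,
\[
\ii\Lambda\partial\db|\theta|^2\geq|\Lambda[\theta,\theta^*]|^2-C|\theta|^2,\qquad |\Lambda[\theta,\theta^*]|\geq c|\theta|^2-C .
\]
The constants do not depend on $j$, because the eigenvalues of $\theta$ do not depend on the metric. By the maximum principle, $|\theta|_{H_j}$ is uniformly bounded.

Choose isometries $g_j$ from $(E,H_j)$ to a fixed Hermitian bundle. They carry the Chern connection and $\theta$ to pairs $(A_j,\theta_j)$, defining Higgs bundles $E_j$. By \eqref{L2} and the bound on $\theta$, Lemma \ref{lem:Lp} applies to $A_j$. After changing $g_j$ and passing to a subsequence, $A_j$ converges weakly in $L^p_1$, hence uniformly. The same holds for $\theta_j$, since it is bounded and $\db_{A_j}\theta_j=0$. By \eqref{L2}, the limit solves the equations of an $\alpha$-harmonic bundle. In local Coulomb gauges these equations contain a system with the principal part of \eqref{ell} and of $\db\theta$, and with polynomial terms of order zero. So the limit is smooth in these gauges, and so are the transition functions. We obtain an $\alpha$-harmonic bundle $E_\infty$.

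Let $f_j$ be Higgs morphisms from $E_j$ to a fixed Higgs bundle, or in the opposite direction, scaled so that $\sup|f_j|=1$. The equation $\db f_j=0$ bounds them in $L^p_1$. So a subsequence converges uniformly to a nonzero morphism, with $E_\infty$ in place of $E_j$. This is the semicontinuity argument of \cite{Do1}, and we apply it twice. The maps $g_j^{-1}$ give a nonzero morphism $E_\infty\to E$. Its restriction $f$ to some simple summand $S$ of $E_\infty$ is nonzero. Next, the maps $g_j\circ f:S\to E_j$ give a nonzero morphism $S\to E_\infty$. This morphism is parallel by Lemma \ref{lem:0}, hence injective on every fibre. By uniform convergence, the same is true of $g_j\circ f$ for some large $j$. Thus $f$ embeds $S$ as a Higgs subbundle of $E$.
\end{proof}

Nonzero morphisms between simple $\alpha$-harmonic bundles are isomorphisms. By the usual induction on the length \cite[1.2]{Ri}, their iterated extensions form an exact abelian subcategory of the category of coherent Higgs sheaves. Thus $\Dol(\alpha)$ is abelian, its exact sequences are exact sequences of bundles, and its simple objects are the simple $\alpha$-harmonic bundles. In particular, an equivalence between $\Dol(\alpha)$ and $\DR(\alpha)$ is automatically exact.

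\section{Proof of Theorem \ref{thm:low}}

In the rest of the paper $\nabla$ stands for either $D$ or $D''$. In both cases $D'\nabla=D'D''$ on a flat harmonic bundle.

\begin{proof}[Proof of Theorem \ref{thm:low}]
The statement on tensor products and duals is clear. Let $(V,\eta)$ and $(\tilde V,\tilde\eta)$ be two pairs, and let $f:V\to\tilde V$ satisfy $\nabla f+\tilde\eta f-f\eta=0$. Its blocks $f_{ij}:V_j\to\tilde V_i$ satisfy
\[
\nabla f_{ij}=\sum_{m<j}f_{im}\eta_{mj}-\sum_{m>i}\tilde\eta_{im}f_{mj}.
\]
By induction on $j-i$, the blocks of $f$ on the right are parallel. The right side is then $D'$-closed, so $f_{ij}$ is parallel by Lemma \ref{lem:0}. Hence $f$ is parallel and $\tilde\eta f=f\eta$. This proves that both functors are fully faithful.

(1) A poly-stable object of $\Dol(\alpha)$ contains a simple harmonic bundle $S$, by Theorem \ref{thm:filt}. As $S$ is stable, it projects isomorphically onto one of the stable summands and so splits off. By induction the object is harmonic.

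If $b_1$ is even, semi-simple objects of $\DR(\alpha)$ are harmonic by Lemma \ref{lem:harm}. Conversely, a simple $D$-invariant subbundle of a harmonic bundle is then harmonic. Its inclusion is parallel, so its orthogonal complement is invariant. Hence harmonic bundles are semi-simple. If $b_1$ is odd, some simple object is not harmonic, by the same lemma.

(2) If $b_1=2h^{0,1}$, then (1) and Corollary \ref{cor:H1} show that every extension class on either side has a representative in $\cH^1(\Hom(V_2,V_1))$. Conversely, suppose that the pairs with $l\leq2$ yield all these extensions. Then all simple objects of $\DR(\alpha)$ are harmonic, and we fix one of them, $V_0$. If $b_1\neq2h^{0,1}$, then $\beta\neq0$ and $\db\beta=0$. The form $\beta\otimes\Id$ has nonzero defect, so its class in $H^1_{Dol}(\End V_0)$ has no representative in $\cH^1(\End V_0)$. The corresponding self-extension of $V_0$ does not come from a pair, which is a contradiction. The last assertion is part of Corollary \ref{cor:H1}.
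\end{proof}

\section{Products of one-forms}

In this section we assume that $\sigma\neq0$. Then $b_1=2h^{0,1}$, and flat harmonic bundles are the same as semi-simple local systems. We write $\equiv$ for equality of scalar $2$-forms modulo $\partial\db A^0$. By \eqref{dec2}, a scalar $\partial\db$-closed $1$-form $\gamma$ with defect $(x,y)\in\C^2$ satisfies
\begin{equation}\label{scal}
\partial\gamma\equiv x\tau+y\sigma,\qquad\db\gamma\equiv x\bar\sigma+y\bar\tau .
\end{equation}
Consequently, for a $2$-form $\xi$ with $\partial\xi=\db\xi=0$,
\begin{equation}\label{exact}
\xi\text{ is $d$-exact}\iff\xi\equiv x(\tau+\bar\sigma)+y(\bar\tau+\sigma)\text{ for some }x,y\in\C .
\end{equation}
Since $\int_X\tau\wedge\omega^{n-1}\neq0$, it follows that $[\sigma]=-[\bar\tau]\neq0$ in $H^2(X,\C)$.

Let $W$ be the set of forms $vu+\partial\db f$, where $U$ is flat harmonic, $u\in\cH^1(U)$ and $v\in\cH^1(U^*)$. Its image in $H^2(X,\C)$ is $W_2$.

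Next, let $U_1$ and $U_2$ be flat harmonic. Suppose that $u\in\cH^1(U_2)$, $h\in\cH^1(\Hom(U_2,U_1))$ and $v\in\cH^1(U_1^*)$ satisfy
\begin{equation}\label{triple}
hu=D'D''s,\qquad vh=D'D''s'
\end{equation}
for some sections $s$ and $s'$. Then $\gamma=vs-s'u$ is $\partial\db$-closed. We call it a \emph{triple product}; it is a version with coefficients of the Massey products of \cite{AT}. Let $T\subset\C^2$ be the set of defects of all triple products.

\begin{lemma}\label{lem:sym}
The set $W$ is a linear space, stable under conjugation and under projection to each type. The set $T$ is either $0$ or $\C^2$.
\end{lemma}

\begin{proof}
Linearity follows from taking direct sums. Conjugating a flat harmonic bundle interchanges $D'$ and $D''$. So $W$ is stable under conjugation, and $T$ is stable under $(x,y)\mapsto(\bar y,\bar x)$.

For $|\lambda|=1$, replacing $\theta$ by $\lambda\theta$ gives another flat harmonic bundle, with operators $D'_\lambda$ and $D''_\lambda$; this is the circle action of \cite{Hi,S2}. Let $\phi_\lambda$ multiply $(p,q)$-forms by $\lambda^p$. Then $\phi_\lambda D''=D''_\lambda\phi_\lambda$ and $\phi_\lambda D'=\lambda D'_\lambda\phi_\lambda$. Hence $\phi_\lambda W=W$, which gives the statement on types. Also $\lambda\phi_\lambda\gamma$ is a triple product whenever $\gamma$ is, so $T$ is stable under $(x,y)\mapsto(\lambda x,\lambda^2y)$. The only subspaces with both symmetries are $0$ and $\C^2$.
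\end{proof}

\begin{lemma}\label{lem:crit}
We have $\Sigma\cap W_3\cap(\overline\Sigma+W_2)=0$ if and only if
\begin{equation}\label{C}
\sigma\notin W,\qquad\tau\notin W,\qquad\text{and either }\ \bar\tau\notin\C\tau+W\ \text{ or }\ T=0 .
\end{equation}
Moreover, $[\sigma]\in W_2$ if and only if $\sigma\in W$ or $\tau\in W$.
\end{lemma}

\begin{proof}
If $\sigma$ or $\tau$ lies in $W$, then $[\sigma]\in W_2$ and both conditions fail. Assume that $\sigma,\tau\notin W$. By \eqref{exact}, $[\sigma]+c[\bar\sigma]\in W_2$ means that
\[
\sigma+c\bar\sigma+x(\tau+\bar\sigma)+y(\bar\tau+\sigma)\in W
\]
for some $x$ and $y$. Separating types, this means that $y=-1$, $x=-c$ and $\bar\tau+c\tau\in W$. Hence $[\sigma]\notin W_2$, and $[\sigma]\in\overline\Sigma+W_2$ if and only if $\bar\tau\in\C\tau+W$. It remains to show that $[\sigma]\in W_3$ if and only if $T\neq0$. By \eqref{scal} and Lemma \ref{lem:sym}, this follows from
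\begin{equation}\label{W3}
W_3=W_2+\{[\partial\gamma]\ |\ \gamma\text{ is a triple product}\}.
\end{equation}

To prove \eqref{W3}, write an extension of semi-simple local systems as $L=(U_1\oplus U_2,D+h)$ with $h\in\cH^1(\Hom(U_2,U_1))$. A class in $H^1(X,L)$ has a representative $(u_1,u)$ with $u\in\cH^1(U_2)$ and $Du_1+hu=0$. In particular $D'D''u_1=0$. For $c\in\cH^0(U_1^*)$ we have $d(cu_1)=-(ch)u\in W$. As $\sigma,\bar\sigma\notin W$, the defect of $cu_1$ vanishes by \eqref{scal}. So $u_1$ has defect zero. After subtracting a coboundary, we get $u_1=k+D's$ with $k\in\cH^1(U_1)$ and $hu=D'D''s$.

In the same way, a class in $H^1(X,L^*)$ has a representative $(v,k'+D's')$ with $v\in\cH^1(U_1^*)$, $k'\in\cH^1(U_2^*)$ and $vh=D'D''s'$. The cup product of the two classes is represented by
\[
vk+k'u-\partial(vs-s'u).
\]
Conversely, all data \eqref{triple} define such cocycles, with $k=k'=0$.
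\end{proof}

The next lemma controls the obstructions of all orders at once.

\begin{lemma}\label{lem:key}
Assume that $\sigma,\tau\notin W$. Let $U$ be flat harmonic, and let $\eta\in A^1(\End U)$, $u\in A^1(U)$ and $v\in A^1(U^*)$ be $D'$-closed forms with
\[
D''\eta+\eta\eta=0,\qquad D''u+\eta u=0,\qquad D''v+v\eta=0 .
\]
Then $vu\in W+\C\tau+\C\sigma$. If $T=0$, then $vu\in W+\C\sigma$.
\end{lemma}

\begin{proof}
Let $\mathfrak p\subset\End(\C\oplus U\oplus\C)$ be the bundle of $3\times3$ block matrices whose first column and last row vanish. It is flat harmonic and closed under multiplication. Let $e\in\cH^0(\mathfrak p)$ be the matrix unit in position $(1,3)$, so that $e\mathfrak p=\mathfrak pe=0$. Put $\xi=vu$ and
\[
\hat\eta=\begin{pmatrix}0&v&0\\0&\eta&u\\0&0&0\end{pmatrix}.
\]
Then $D'\hat\eta=0$, $D''\hat\eta+\hat\eta^2=\xi e$ and $\db\xi=0$. By Corollary \ref{cor:H1}, $\hat\eta=h+D's$ with $h\in\cH^1(\mathfrak p)$ and $s\in A^0(\mathfrak p)$. Define
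\[
\gamma=s\hat\eta-hs-D''s .
\]
We claim that
\begin{equation}\label{two}
D'\gamma=\xi e-h^2,\qquad D''\gamma+\gamma h+h\gamma=D'(\gamma s).
\end{equation}
Indeed, $D'\gamma=(D's)\hat\eta+hD's+D''\hat\eta=\hat\eta^2-h^2+D''\hat\eta$. For the second identity, we use $se=0$ to compute
\[
\begin{aligned}
D''\gamma&=(D''s)\hat\eta-s\hat\eta^2+hD''s,\\
\gamma\hat\eta+h\gamma&=s\hat\eta^2-(D''s)\hat\eta-h^2s-hD''s .
\end{aligned}
\]
Adding these gives $D''\gamma+\gamma h+h\gamma=-h^2s-\gamma D's$, which equals $D'(\gamma s)$ by the first identity.

The first identity in \eqref{two} shows that $D'D''\gamma=0$. By Proposition \ref{prop:dec}, applied to $\mathfrak p$,
\begin{equation}\label{gam}
\gamma=k+D't'+D''t+a\beta+b\bar\beta,\qquad \xi e-h^2=D'D''t+a\tau+b\sigma ,
\end{equation}
with $k\in\cH^1(\mathfrak p)$ and $a,b\in\cH^0(\mathfrak p)$. For every $c\in\cH^0(\mathfrak p^*)$ we have $c(h^2)\in W$. If $c(e)=0$, we get $c(a)\tau+c(b)\sigma\in W$, and so $c(a)=c(b)=0$. Therefore $a=xe$ and $b=ye$ with $x,y\in\C$. The $(1,3)$-entry of the second equation in \eqref{gam} now gives
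\[
\xi\in x\tau+y\sigma+W ,
\]
which is the first assertion. Its entries $(2,3)$ and $(1,2)$ read $h_{22}h_{23}=-D'D''t_{23}$ and $h_{12}h_{22}=-D'D''t_{12}$. Hence
\[
\gamma_1=(th-ht)_{13}=t_{12}h_{23}-h_{12}t_{23}
\]
is a triple product.

Finally, insert \eqref{gam} into the second identity of \eqref{two}, and take the $(0,2)$-part of the $(1,3)$-entry. The $D'$-exact terms drop out, because a scalar $\partial$-exact form has no $(0,2)$-part. We obtain
\[
x\bar\sigma+\big((kh+hk)_{13}\big)^{0,2}+(\db\gamma_1)^{0,2}=0 .
\]
The middle term lies in $W$. If $T=0$, the last term vanishes by \eqref{scal}. Then $x\bar\sigma\in W$, and so $x=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The condition is sufficient}
Assume \eqref{crit}. By Theorem \ref{thm:low} it is enough to prove that $P_{Dol}$ and $P_{DR}$ are essentially surjective. By Theorem \ref{thm:filt} and Lemma \ref{lem:harm}, an object of either category has the form $(V,\nabla+\eta)$. Here $V=V_1\oplus\dots\oplus V_l$ is a sum of $\alpha$-harmonic bundles, and $\eta$ is strictly upper triangular with
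\begin{equation}\label{MC}
\nabla\eta_{ij}+\sum_{i<m<j}\eta_{im}\eta_{mj}=0 .
\end{equation}
We must make $\eta$ $D'$-closed by a gauge transformation. Suppose inductively that $D'\eta_{ij}=0$ whenever $j-i<k$, and consider $j-i=k$. Applying $D'$ to \eqref{MC} gives $D'D''\eta_{ij}=0$.

We claim that $\eta_{ij}$ has defect zero. This is automatic if $\beta=0$. Otherwise $\sigma\neq0$ and \eqref{C} holds. It suffices to treat $\gamma=\tr(c\eta_{ij})$ for each parallel map $c:V_i\to V_j$. Let
\[
U=\Hom(V_j,V_{i+1}\oplus\dots\oplus V_{j-1}),\qquad u=(\eta_{mj})_{i<m<j},\qquad v=(c\eta_{im})_{i<m<j},
\]
where $v$ pairs with $U$ through the trace. The middle block of $\eta$ acts on $U$ by composition. By \eqref{MC} and the inductive hypothesis, these forms satisfy the assumptions of Lemma \ref{lem:key}. Moreover, $-vu$ equals $d\gamma$ if $\nabla=D$, and $\db\gamma$ if $\nabla=D''$.

Let $(x,y)$ be the defect of $\gamma$. Compare \eqref{scal} with Lemma \ref{lem:key}. In both cases the $(0,2)$-part gives $x\bar\sigma\in W$, so $x=0$. The $(1,1)$-part then gives $y\bar\tau\in\C\tau+W$, and even $y\bar\tau\in W$ if $T=0$. By \eqref{C}, $y=0$. This proves the claim.

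Thus $\eta_{ij}=h_{ij}+D's_{ij}+D''t_{ij}$ with $h_{ij}\in\cH^1$. Conjugate $\nabla+\eta$ by $\Id+\sum_{j-i=k}t_{ij}$. The entries with $j-i<k$ do not change. Those with $j-i=k$ become $\eta_{ij}-\nabla t_{ij}$, which is $D'$-closed. This completes the induction.

\subsection{The condition is necessary}
Let $\Phi$ be a non-abelian Hodge correspondence. The simple objects of $\DR(\alpha)$ are the images of the simple objects of $\Dol(\alpha)$, so they are harmonic and $b_1$ is even. By Corollary \ref{cor:H1}, every extension of two semi-simple objects of $\DR(\alpha)$ comes from a pair with $l\leq2$. Through $\Phi$, the same holds in $\Dol(\alpha)$. So $b_1=2h^{0,1}$ by Theorem \ref{thm:low}.

\begin{lemma}\label{lem:transfer}
Let $U_1,\dots,U_l$ be flat harmonic with $l\leq4$, and let $h_i\in\cH^1(\Hom(U_{i+1},U_i))$. Suppose that $\bigoplus U_i$ has a Higgs structure $D''+\eta$, with $\eta$ strictly upper triangular and $\eta_{i,i+1}=h_i$. Then it has a flat connection $D+\epsilon$, with $\epsilon$ strictly upper triangular and $\epsilon_{i,i+1}=h_i$.
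\end{lemma}

\begin{proof}
Tensor the Higgs bundle with a nonzero $\alpha$-harmonic bundle $V_0$ and apply $\Phi$. The result is filtered with quotients $(U_i\otimes V_0,D)$. By the definition of a correspondence, the extension classes of consecutive quotients are $h_i\otimes\Id$. In a suitable splitting, the connection is therefore $D+\tilde\epsilon$ with $\tilde\epsilon_{i,i+1}=h_i\otimes\Id$ and $D\tilde\epsilon+\tilde\epsilon\tilde\epsilon=0$. Since $l\leq4$, each product of entries in this equation has a factor $h_i\otimes\Id$. So the normalized trace of $\tilde\epsilon$ over $V_0$ is the required form $\epsilon$.
\end{proof}

Suppose now that the second condition in \eqref{crit} fails. Then $\sigma\neq0$, and \eqref{C} fails. There are two cases.

{\bf Case 1.} $\sigma\in W$ or $\tau\in W$. Then there are $u\in\cH^1(U)$ and $v\in\cH^1(U^*)$ with $vu\equiv\bar\sigma$ or $vu\equiv\bar\tau$. In either case $vu$ is $\db$-exact, so $v$ and $u$ can be completed to a Higgs structure on $\C\oplus U\oplus\C$. By Lemma \ref{lem:transfer}, $vu$ is $d$-exact. This contradicts $[\sigma]=-[\bar\tau]\neq0$.

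{\bf Case 2.} $\sigma,\tau\notin W$, $T=\C^2$, and $\bar\tau-c\tau\in W$ for some $c\in\C$. Choose data \eqref{triple} whose triple product $\gamma$ has defect $(-c,0)$. Write $\bar\tau-c\tau\equiv v_0u_0$ with $u_0\in\cH^1(U_0)$ and $v_0\in\cH^1(U_0^*)$. Replace $U_1$ by $U_1\oplus U_0$, replace $v$ by $(v,v_0)$, and extend $h$ and $s$ by zero. This does not change $\gamma$. On $\C\oplus U_1\oplus U_2\oplus\C$ put
\[
\eta_{12}=v,\quad\eta_{23}=h,\quad\eta_{34}=u,\quad\eta_{13}=D's',\quad\eta_{24}=D's+u_0 .
\]
By \eqref{triple}, the equation \eqref{MC} holds in all positions other than $(1,4)$, for both choices of $\nabla$. Furthermore
\[
\xi:=v\eta_{24}+\eta_{13}u=v_0u_0-\partial\gamma\equiv\bar\tau
\]
is $\db$-exact, so we can choose $\eta_{14}$ to obtain a Higgs structure. Let $\epsilon$ be given by Lemma \ref{lem:transfer}. Then $v\epsilon_{24}+\epsilon_{13}u$ is $d$-exact, while $\epsilon_{24}-\eta_{24}$ and $\epsilon_{13}-\eta_{13}$ are $D$-closed. Hence $[\sigma]=-[\xi]\in W_2$. This contradicts Lemma \ref{lem:crit}, and Theorem \ref{thm:main} is proved. \qed

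\begin{proof}[Proof of Corollary \ref{cor:main}]
In case (1), every $\partial\db$-closed $(0,1)$-form $\gamma$ has $\int_X\partial\gamma\wedge\omega^{n-1}=0$. This follows from Stokes' theorem if $\omega$ is balanced, and from the $\partial\db$-exactness of $\partial\gamma$ if the $\partial\db$-lemma holds. So $\beta=0$, which gives $b_1=2h^{0,1}$ and $\Sigma=0$. In case (2), $h^{2,0}=0$ implies $\Sigma=0$. Classes in $W_3$ vanish on $\pi_2(X)$, because $H^1(S^2,L)=0$ for every local system $L$ on $S^2$. So the other alternative gives $\Sigma\cap W_3=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:ex}}

We use the standard construction of pluriclosed metrics on torus bundles; cf. \cite{FPS,FGV}. Let $(S,\omega_S)$ be a compact K\"ahler surface with a nonzero holomorphic $2$-form $\sigma_0$. Suppose that, for some $c\in\C$,
\begin{equation}\label{bundle}
\sigma_0\wedge\bar\sigma_0=|c|^2\omega_S^2,\qquad[\sigma_0+c\,\omega_S]\in H^2(S,\mathbb Z[\ii]).
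\end{equation}
There is a principal $\C/\mathbb Z[\ii]$-bundle $Y\to S$ with a connection form $\varphi$ such that $d\varphi=\sigma_0+c\,\omega_S$. This form has no $(0,2)$-part, so declaring $\varphi$ to be of type $(1,0)$ makes $Y$ a complex threefold. The two real Chern classes of the bundle are linearly independent, since $d\varphi$ has a nonzero $(2,0)$-part and no $(0,2)$-part. We have
\[
\partial\db(\varphi\wedge\bar\varphi)=|c|^2\omega_S^2-\sigma_0\wedge\bar\sigma_0=0 .
\]
Let $(Z,\omega_Z)$ be any compact K\"ahler manifold of dimension $n-3$. On $X=Y\times Z$, all powers of
\[
\omega=\omega_S+\tfrac{\ii}{2}\varphi\wedge\bar\varphi+\omega_Z
\]
are $\partial\db$-closed. We take $\Omega=\omega^{n-2}$. The form $\bar\varphi$ is $\partial\db$-closed and $\Lambda\partial\bar\varphi=2\bar c\neq0$, so we can take $\beta$ to be a constant multiple of $\bar\varphi$. Then $\sigma$ and $\tau$ are nonzero multiples of $\sigma_0$ and $\omega_S$. By Corollary \ref{cor:H1}, $\omega$ satisfies \eqref{pzz}. Also $\Sigma=\C[\sigma_0]\neq0$, so $X$ is not K\"ahler.

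\begin{proof}[Proof of Theorem \ref{thm:ex}]
(1) Let $S$ be the Fermat quartic surface. Its transcendental lattice has an orthogonal basis $t_1,t_2$ with $t_1^2=t_2^2=8$ (see \cite{Hu}). After ordering this basis, we can choose $\sigma_0$ in the class $t_1+\ii t_2$. Let $\omega_S$ be the Ricci-flat metric in the hyperplane class, and let $c=2$. The two sides of the first equation in \eqref{bundle} are proportional and have integral $16$, so \eqref{bundle} holds. Since the Chern classes are independent, $\pi_1(Y)$ is finite. Hence the nonzero class $[\sigma_0]\in H^2(Y,\C)$ is nonzero on $\pi_2(Y)$. Corollary \ref{cor:main} applies to $X_1=Y\times Z$, for any $Z$.

(2) Let $S=\C^2/\mathbb Z[\ii]^2$, with
\[
\omega_S=\tfrac{\ii}{2}(dz_1\wedge d\bar z_1+dz_2\wedge d\bar z_2),\qquad\sigma_0=dz_1\wedge dz_2,\qquad c=1+\ii .
\]
Then \eqref{bundle} holds, and $Y$ is one of the pluriclosed nilmanifolds of \cite{FPS}. Let $X_2=Y\times\mathbb P^{n-3}$. Clearly $[\sigma_0]\in W_2$, so there is no non-abelian Hodge correspondence. We now exclude arbitrary equivalences.

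Since the Chern classes are independent, $b_1=4$. By Corollary \ref{cor:H1}, both $H^1(X_2,\C)$ and $H^1_{Dol}(\C)$ are identified with the span of $dz_1,dz_2,d\bar z_1,d\bar z_2$.

Let $L$ be a simple object of either category. Call a plane in $\Ext^1(L,L)$ \emph{null} if it has a basis $a,b$ with the following property: some object has a three-step filtration with quotients $L$, in which the two consecutive extensions have classes $a$ and $b$. An equivalence is exact, and it acts semilinearly on $\Ext^1(L,L)$ over the field $\End(L)=\C$. So it preserves the dimension of this space and the number of null planes.

For the trivial Higgs line bundle, the property says that $a\wedge b$ is $\db$-exact. By \eqref{scal}, this means that
\[
a\wedge b=x\bar\sigma_0+y\,\omega_S+\partial\db f .
\]
Then $\Lambda\partial\db f$ is constant, so $f$ is constant. Squaring gives $y=0$. Thus there is exactly one null plane, spanned by $d\bar z_1$ and $d\bar z_2$.

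Suppose that an equivalence sends the trivial Higgs line bundle to a flat bundle $L$. The space $\Ext^1(L,L)=H^1(X_2,\End L)$ has dimension four, so it equals $H^1(X_2,\C)\otimes\Id$. For $\lambda\in\C$, the exact form $\zeta_\lambda=\lambda\,d\varphi+d\bar\varphi$ has constant coefficients on $S$, and
\[
\zeta_\lambda^2=\big(4\lambda+(\lambda c+\bar c)^2\big)\omega_S^2=2\ii\,(\lambda^2-4\ii\lambda-1)\,\omega_S^2 .
\]
This vanishes for two distinct values of $\lambda$. For each of them, $\zeta_\lambda=a\wedge b$ is decomposable, and $a,b$ are the consecutive classes of a unipotent flat bundle of rank three. The two forms $\zeta_\lambda$ are not proportional, so they determine different planes. Tensoring with $L$, we obtain two null planes in $\Ext^1(L,L)$. This is a contradiction.
\end{proof}

\end{document}
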